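\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\title{\bfseries Entire Projection Operators and the Classification\\ of Ghost-Free Planar Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we construct projection operators that decouple the transverse sector of any quadratic Lorentz-invariant model of $N$ vector fields in three dimensions, with arbitrary entire, non-commuting matrix form factors. The operators are entire functions of the momentum, and so remain regular on the light cone. We use them to classify the models that are free of ghosts, tachyons and complex poles: up to an invertible field redefinition, each is a sum of $N$ fields of five classical types. Such a model is causal if and only if it is local, and a local redefinition then removes all its higher derivatives. As an application, we determine every ghost-free form factor of nonlocal Maxwell--Chern--Simons electrodynamics.
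\end{abstract}

\section{Introduction}\label{sec1}

The free propagator of a quantum field theory underlies its perturbative expansion and fixes its particle content. The poles give the masses, and the residues of the amplitude saturated with conserved currents distinguish particles from ghosts \cite{acciolydias}. When several fields mix through terms with many derivatives, this information is hidden in the inverse of a matrix of functions, and it is no longer evident which Lagrangians are acceptable.

For one vector field in three dimensions, Cruz, Santos and Otoya \cite{cso} invert the wave operator with arbitrary coefficients by means of three projectors, and derive the sign of the residue at a simple massive pole. Their projectors are singular on the light cone, which they set aside for separate treatment. They also leave the complex spectrum of their nonlocal Maxwell--Chern--Simons model, and its spectrum for a general form factor, unclassified.

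In this work, we settle these questions and solve the corresponding problem for any number $N$ of fields with entire matrix coefficients. The results are the following.
\begin{enumerate}
\item Every model admits a complete set of $N$ projectors, entire in the momentum, that decouple its transverse sector into one-field models. No assumption is made on the number, position or multiplicity of the poles (Theorem~\ref{thm:diag} and Proposition~\ref{prop:proj}).
\item A model is ghost-free if and only if it is equivalent to a sum of auxiliary, Chern--Simons, Maxwell--Chern--Simons, self-dual and Maxwell--Chern--Simons--Proca fields (Theorem~\ref{thm:class}).
\item A ghost-free model is causal if and only if it is local. In that case a local redefinition with local inverse makes it of second order (Theorems~\ref{thm:causal} and~\ref{thm:local}).
\item In the nonlocal family of \cite{cso}, the only ghost-free models are those whose Maxwell and Chern--Simons form factors are proportional (Theorem~\ref{thm:nonlocal}).
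\end{enumerate}

The closest earlier works on the physical side are these. Helicity projectors in three dimensions were constructed in \cite{ahph,bklp}, and \cite{ahph} gives an algorithm that tests a given model pole by pole. Wave operators written as polynomials in the curl were studied by Kaparulin, Karataeva and Lyakhovich \cite{kkl}, and for multiplets with coefficients proportional to the identity in \cite{kln}. Multiple poles of the one-field theory were recently examined in \cite{rrs}. For one field, it is well known that an entire kinetic function adds no poles only if it is the local one times an exponential \cite{pu,blm}, and a two-field system is discussed through its determinant in \cite{bkm}. For several fields the usual diagonalization by eigenvectors introduces spurious branch points, as we show in Section~\ref{sec5}, so it does not give an admissible field redefinition.

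Our main tool is a theorem that diagonalizes real symmetric entire matrices by congruence. We have not found it in the literature. It is a counterpart of the local--global theorem of Guralnick \cite{guralnick} and Leiterer \cite{leiterer} for similarity of holomorphic matrices. Its proof starts from Rellich's theorem, uses a transport equation like that of Kato \cite{kato}, and adapts the period-correction technique of Alarc\'on and Forstneri\v c \cite{af}. For local models we also use the classical degree reduction of forms over polynomial rings \cite{djokovic,lam}.

We formulate the problem in Section~\ref{sec2} and state the diagonalization theorem in Section~\ref{sec3}. The projectors are built in Section~\ref{sec4} and the propagators are obtained in Section~\ref{sec5}. Section~\ref{sec6} contains the classification and its applications, and Section~\ref{sec7} our conclusions. The longer proofs are collected in the Appendix.

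\section{Problem Definition}\label{sec2}

Let $A_\mu=(A^1_\mu,\dots,A^N_\mu)^T$ be real vector fields, with metric $\eta=\diag(+,-,-)$ and Lagrangian
\begin{equation}
\mathcal L=\tfrac12\,(A^{\mu})^T\mathcal O_{\mu\nu}A^\nu-J_\mu^TA^\mu .
\end{equation}
Invariance under translations and proper Lorentz transformations gives, in momentum space,
\begin{equation}\label{wave}
\mathcal O=\alpha(p^2)\,\omega+\beta(p^2)\,\theta+\gamma(p^2)\,S,
\end{equation}
where
\[
\omega^\mu{}_\nu=\frac{p^\mu p_\nu}{p^2},\qquad \theta=\one-\omega,\qquad S^\mu{}_\nu=\varepsilon^\mu{}_{\nu\rho}p^\rho .
\]
We take $\alpha$, $\beta$ and $i\gamma$ to be entire $N\times N$ matrix functions whose Taylor coefficients are real and symmetric. They need not commute. We require $\alpha(0)=\beta(0)$, so that $\mathcal O$ is entire in $p$, and we assume that $\mathcal O$ is invertible at generic $p$. For $N=1$ this covers all the models of \cite{cso}.

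The transverse coefficients are the even and odd parts of a single \emph{kinetic matrix},
\begin{equation}\label{kinetic}
k(z)=-\beta(z^2)+iz\,\gamma(z^2).
\end{equation}
We call the model \emph{local} if $k$ is a polynomial. We call it \emph{gauge invariant} if $k(0)=0$, in which case the term $\alpha\omega$ only fixes the gauge.

As in \cite{acciolydias,cso}, the currents are conserved, $p^\mu J_\mu=0$. They do not probe $\alpha$, and all our statements on unitarity and causality concern $k$. The problem is to decouple the fields without creating singularities, and then to find all acceptable $k$.

\section{Mathematical Formalism}\label{sec3}

A matrix function $F$ is called \emph{real} if $F(\bar z)=\overline{F(z)}$. The kinetic matrices \eqref{kinetic} are exactly the real, entire, symmetric matrices with $\det k\not\equiv0$.

\begin{definition}
Two kinetic matrices $k$ and $\tilde k$ are \emph{equivalent} if $V^TkV=\tilde k$ for a real entire matrix $V$ whose determinant has no zeros. They are \emph{polynomially equivalent} if $V$ can be chosen polynomial, in which case $V^{-1}$ is polynomial too. They are \emph{locally congruent} if, near each $\zeta\in\C$, the same equation has an invertible holomorphic solution, which is real when $\zeta$ is real.
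\end{definition}

\begin{theorem}\label{thm:diag}
Every kinetic matrix is equivalent to a diagonal one,
\begin{equation}\label{diagonal}
V(z)^T\,k(z)\,V(z)=D(z)=\diag\bigl(d_1(z),\dots,d_N(z)\bigr).
\end{equation}
Moreover, two kinetic matrices are equivalent if and only if they are locally congruent.
\end{theorem}

The proof also tells us how to choose $D$. The eigenvalues of $k(x)$ can be labelled as analytic functions $\lambda_i(x)$ of the real variable $x$. Then $d_i$ has the same real zeros and the same sign as $\lambda_i$. Its non-real zeros are fixed by the local structure of $k$ at the non-real zeros of $\det k$. In particular, $D$ can be found without computing $V$.

\section{Solution of the Problem}\label{sec4}

\subsection{Functions of the curl}

Let $C=iS$, which in position space is the curl, $(CA)^\mu=\varepsilon^{\mu\nu\rho}\partial_\nu A_\rho$. It satisfies
\begin{equation}
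C\omega=\omega C=0,\qquad C^2=p^2\theta,\qquad C^3=p^2C .
\end{equation}
For an entire matrix $F(z)=\sum_nF_nz^n$, we define $F(C)=\sum_nF_n\otimes C^n$. This substitution preserves sums and products, and $F(C)$ is an entire function of $p$. Since the curl is symmetric under integration by parts, the adjoint of $F(C)$ in the action is $F^T(C)$.

Away from the light cone, put $z=\sqrt{p^2}$ and
\begin{equation}
P_\pm=\tfrac12\Bigl(\theta\pm\frac{C}{z}\Bigr),\qquad CP_\pm=\pm zP_\pm .
\end{equation}
These are the helicity projectors, called $P_2$ and $P_3$ in \cite{cso}. In terms of them,
\begin{equation}\label{calculus}
F(C)=F(0)\,\omega+F(z)P_++F(-z)P_- ,
\end{equation}
and the wave operator becomes
\begin{equation}\label{wave2}
\mathcal O=-k(C)+\bigl[\alpha(p^2)-\alpha(0)\bigr]\omega .
\end{equation}

The singularity of $P_\pm$ cannot be removed. At a nonzero null momentum $C^3=0$ and $C^2\ne0$, so $C$ is a single Jordan block and commutes with no nontrivial projector on $\C^3$. We therefore separate the fields and keep their helicities together.

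\subsection{The new projection operators}

Let $V$ be as in \eqref{diagonal}, and let $E_i$ be the diagonal matrix whose only nonzero entry is a $1$ in position $i$. We define
\begin{equation}\label{projectors}
\Pi_i=V(C)\,E_i\,V(C)^{-1},\qquad i=1,\dots,N .
\end{equation}

\begin{proposition}\label{prop:proj}
The operators $\Pi_i$ are Lorentz covariant, real in position space and entire in $p$. At every momentum they satisfy
\begin{equation}
\sum_i\Pi_i=\one,\qquad \Pi_i\Pi_j=\delta_{ij}\Pi_i,\qquad \Pi_i^\sharp\,k(C)\,\Pi_j=0\quad(i\ne j),
\end{equation}
where $\sharp$ denotes the adjoint in the action. The redefinition $A=V(C)\tilde A$ turns the Lagrangian into
\begin{equation}\label{decoupled}
\mathcal L=\sum_{i=1}^N\Bigl[-\tfrac12\tilde A^i\cdot d_i(C)\tilde A^i-\tilde J^i\cdot\tilde A^i\Bigr]+\mathcal L_\parallel ,
\end{equation}
where $\tilde J=V^T(C)J$ is conserved and $\mathcal L_\parallel$ depends only on $\partial\cdot\tilde A$.
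\end{proposition}

Indeed, $V^{-1}$ is real and entire, and the identities follow by substituting $C$ into the corresponding identities in $z$. For example, $(VE_iV^{-1})^Tk\,(VE_jV^{-1})=V^{-T}E_iDE_jV^{-1}$ vanishes for $i\ne j$. Equation \eqref{decoupled} follows from \eqref{wave2}, $V(C)\omega=V(0)\omega$ and $p_\mu C^\mu{}_\nu=0$.

The redefinition is an operator of the same class as the form factors. It is invertible on fields whose Fourier transforms have compact support. Off the light cone, the $2N$ products $\Pi_iP_\pm$ are rank-one projectors that resolve the transverse subspace. For $N=1$ they reduce to $P_\pm$.

\section{Calculation of the Propagators}\label{sec5}

\subsection{Propagator for arbitrary matrix coefficients}

We introduce the \emph{reduced propagator} and its even and odd parts,
\begin{equation}\label{reduced}
R(z)=z\,k(z)^{-1}=R_0(z^2)+zR_1(z^2).
\end{equation}
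From \eqref{calculus} and \eqref{wave2},
\begin{equation}\label{propagator}
\mathcal O^{-1}=\alpha^{-1}\omega-k(z)^{-1}P_+-k(-z)^{-1}P_-
=\alpha^{-1}\omega-R_1(p^2)\,\theta-R_0(p^2)\,\frac{C}{p^2}.
\end{equation}
For $N=1$ this is the general propagator of \cite{cso}. If $v_i$ denotes the $i$th column of $V$, then \eqref{diagonal} gives
\begin{equation}\label{Rsum}
R(z)=\sum_{i=1}^N\frac{z}{d_i(z)}\,v_i(z)\,v_i(z)^T .
\end{equation}
The vectors $v_i$ are entire and linearly independent at every point. All singularities are thus carried by $N$ scalar functions.

\subsection{One-field propagators}

With the coefficients listed in \cite{cso}, the Maxwell--Lee--Wick--Chern--Simons, Maxwell--Deser--Jackiw and nonlocal Maxwell--Chern--Simons models have, respectively,
\begin{align}
k&=z\,(z-\mu z^3-\kappa), & R&=\frac1{z-\mu z^3-\kappa},\label{LW}\\
k&=z^2\Bigl(1-\frac zm\Bigr), & R&=\frac1z-\frac1{z-m},\label{DJ}\\
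k&=z\bigl[z\,e^{z^2/M^2}-\kappa f(-z^2)\bigr], & R&=\frac1{z\,e^{z^2/M^2}-\kappa f(-z^2)} .\label{NL}
\end{align}

\subsection{Two-field propagators}

Consider first two Proca fields with opposite Chern--Simons terms and mixed masses,
\begin{equation}\label{twofield}
k=(z^2-M^2)\one-\kappa z\,\sigma_3-\nu\,\sigma_1,\qquad \kappa\ne0,\quad 0<|\nu|<M^2,
\end{equation}
where $\sigma_1,\sigma_3$ are Pauli matrices. The eigenvalues are $\lambda_\pm=z^2-M^2\pm\sqrt{\kappa^2z^2+\nu^2}$. The eigenprojectors diverge at the real spacelike momenta $p^2=-\nu^2/\kappa^2$, although the propagator is regular there.

On the real axis each $\lambda_\pm$ is even, negative at the origin and positive at infinity. Since $\det k$ is quartic, this accounts for all its zeros. Theorem~\ref{thm:diag} therefore gives \eqref{Rsum} with entire vectors $v_\pm$ and
\begin{equation}\label{twomasses}
d_\pm=z^2-m_\pm^2,\qquad m_\pm^2=M^2+\frac{\kappa^2}2\mp\sqrt{\kappa^2M^2+\frac{\kappa^4}4+\nu^2}.
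\end{equation}

No polynomial $V$ diagonalizes \eqref{twofield}. If its columns had degrees $n_1$ and $n_2$, the diagonal entries would have degrees $2n_1+2$ and $2n_2+2$. Their product is quartic, so $V$ would be constant. The matrices $V^TV$, $V^T\sigma_1V$ and $V^T\sigma_3V$ would then all be diagonal, and $\sigma_1$ would commute with $\sigma_3$. Entire functions are thus needed in Theorem~\ref{thm:diag} even for local models.

As a second example, the gauge-invariant fourth-order model
\begin{equation}\label{fourth}
k=\begin{pmatrix} d_1&\ell z\,d_1\\ \ell z\,d_1&\ell^2z^2d_1+d_2\end{pmatrix},\qquad d_i=z(z-m_i),
\end{equation}
is polynomially equivalent to $\diag(d_1,d_2)$, with
\[
V=\begin{pmatrix}1&-\ell z\\0&1\end{pmatrix},\qquad
\Pi_1=\begin{pmatrix}\one&\ell C\\0&0\end{pmatrix},\qquad
\Pi_2=\begin{pmatrix}0&-\ell C\\0&\one\end{pmatrix}.
\]

\section{Causality and Unitarity Analysis for General Matrix Coefficients}\label{sec6}

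\subsection{Saturated amplitude and pole structure}

For every $p\ne0$, null or not, $C$ has rank two and its image consists of the conserved currents. We may therefore write $J=CK$ with $K$ unconstrained. By \eqref{propagator}, the saturated amplitude is
\begin{equation}\label{amplitude}
\mathcal A=J^\dagger\eta\,\mathcal O^{-1}J=K^\dagger\eta\,G(p)K,\qquad
G(p)=C\mathcal O^{-1}C=-R_0(p^2)\,C-R_1(p^2)\,C^2 .
\end{equation}
The matrices $C$ and $C^2$ are polynomial in $p$ and linearly independent for $p\ne0$. Hence the poles of the amplitude are exactly those of $R_0$ and $R_1$, and the light cone needs no limiting procedure.

\begin{definition}
A model is \emph{ghost-free}, or unitary at tree level, if the following two conditions hold. All poles of $R_0$ and $R_1$ are simple and lie at real $p^2\geq0$. At each of them, the residue of $\mathcal A$ in $p^2$ is non-negative for all $K$ and all real $p\ne0$ on the mass shell.
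\end{definition}

This is the criterion of \cite{acciolydias,ahph,cso}, imposed on the whole complex $p^2$ plane.

\subsection{Residues and tree-level unitarity}

\begin{proposition}\label{prop:criterion}
A model is ghost-free if and only if every pole of $R(z)$, including a possible pole at $z=0$, is real and simple and has a positive semidefinite residue matrix.
\end{proposition}

A pole at $z=m$ describes modes of mass $|m|$. Their number is the rank of the residue, and for $m\ne0$ the sign of $m$ gives their helicity. Combining this criterion with Theorem~\ref{thm:diag}, we obtain the classification.

\begin{theorem}\label{thm:class}
A model is ghost-free if and only if its kinetic matrix is equivalent to a diagonal matrix whose entries all belong to Table~\ref{tab:five}. In particular, a ghost-free model has at most $N+\rank k(0)$ modes. A gauge-invariant model is ghost-free if and only if
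\begin{equation}\label{normal}
k(z)=z\,U(z)^T\diag\bigl(z-m_1,\dots,z-m_r,\pm1,\dots,\pm1\bigr)\,U(z),
\end{equation}
where $0\le r\le N$, the $m_i$ are real, and $U$ is real and entire with nowhere vanishing determinant.
\end{theorem}

\begin{table}[htb]
\centering
\caption{The five ghost-free building blocks. The case $m=0$ of the third row is Maxwell theory.}\label{tab:five}
\begin{tabular}{llll}
\toprule
$d(z)$ & Parameters & Model & Modes\\
\midrule
$\pm1$ & & auxiliary field & 0\\
$\pm z$ & & Chern--Simons & 0\\
$z(z-m)$ & $m\in\R$ & Maxwell--Chern--Simons \cite{djt} & 1\\
$m(z-m)$ & $m\in\R\setminus\{0\}$ & self-dual \cite{tpn} & 1\\
$(z-m_1)(z-m_2)$ & $m_1<0<m_2$ & Maxwell--Chern--Simons--Proca & 2\\
\bottomrule
\end{tabular}
\end{table}

By \eqref{twomasses}, the model \eqref{twofield} is ghost-free and equivalent to two Proca fields. The model \eqref{fourth} is ghost-free as well. Thus, for $N\ge2$, polynomial higher-derivative terms do not by themselves imply a ghost.

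\subsection{Causality}

The group-velocity test used in \cite{cso} is passed by every pole at $p^2\ge0$ of a Lorentz-invariant model. We use a stronger test. The kernel $G$ gives the gauge-invariant response $CA=GK$, and we ask that this response stay inside the light cone and grow at most polynomially.

\begin{definition}
A model is \emph{causal} if $G(p)$, for $\im p$ in the open forward cone, is the Fourier--Laplace transform of a tempered distribution supported in the closed forward cone.
\end{definition}

\begin{theorem}\label{thm:causal}
Suppose that $\det k$ has finitely many zeros. Then the model is causal if and only if $k$ is a polynomial and all these zeros are real. In particular, a ghost-free model is causal if and only if it is local.
\end{theorem}

The acausality of particular exponential form factors is well known \cite{pu,blm}. Theorem~\ref{thm:causal} shows that no entire form factor, of any order of growth, and no mixing of fields gives a nonlocal ghost-free model that is causal in this sense. The local models are described by the next result.

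\begin{theorem}\label{thm:local}
The kinetic matrix of a local ghost-free model is polynomially equivalent to one of degree at most two. If the model is gauge invariant, then \eqref{normal} holds with $U$ and $U^{-1}$ polynomial.
\end{theorem}

Example \eqref{twofield} shows that, without gauge invariance, the second-order matrix cannot always be made diagonal. The last three theorems combine as follows.

\begin{corollary}\label{cor}
A gauge-invariant model is ghost-free and causal if and only if a local field redefinition with local inverse turns it into a sum of decoupled Maxwell--Chern--Simons, Maxwell and Chern--Simons fields.
\end{corollary}

\subsection{Analysis for the Lee--Wick and Deser--Jackiw models}

For $\mu\ne0$, the kinetic function \eqref{LW} is quartic and so is excluded by Table~\ref{tab:five}, in agreement with \cite{ahph,cso}. By Theorem~\ref{thm:causal}, it is causal exactly when the cubic $z-\mu z^3-\kappa$ has only real roots, that is, when $\mu>0$ and $\kappa^2\mu\le4/27$. For $\kappa\ne0$, the function $R$ is regular at the origin and there is no massless mode.

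The model \eqref{DJ} is causal and has a massive ghost at $z=m$. It also has a pole at $z=0$, where the residue of $\mathcal A$ is $|p\cdot K|^2$. This pole is described in \cite{cso} as a gauge pole. It is in fact a physical massless mode of positive norm, as Deser and Jackiw originally found \cite{dj}.

\subsection{Analysis for the nonlocal Maxwell--Chern--Simons model}

We allow any Maxwell form factor without zeros. Let $u$ and $B$ be real entire functions and
\begin{equation}\label{family}
k(z)=z\,e^{u(z^2)}\bigl[z-B(z^2)\bigr].
\end{equation}
The model \eqref{NL}, with entire $f$, has $u(s)=s/M^2$ and $B(s)=\kappa f(-s)\,e^{-s/M^2}$.

\begin{theorem}\label{thm:nonlocal}
For the model \eqref{family}, exactly one of the following holds.
\begin{enumerate}
\item $B$ is constant. Then the model is ghost-free, with one mode of mass $|B|$.
\item $B$ is a polynomial of degree $n\ge1$. Then $R$ has $2n$ poles, counted with multiplicity, and the model is not ghost-free.
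\item $B$ is not a polynomial. Then $R$ has infinitely many poles that are non-real, multiple or of negative residue.
\end{enumerate}
In particular, \eqref{NL} with $\kappa\ne0$ is ghost-free if and only if $f(\Box)$ is a constant multiple of $e^{-\Box/M^2}$.
\end{theorem}

The two examples of \cite{cso} have the same kind of real spectrum, one pole with positive residue, but they fall on opposite sides of this theorem. Their Example~II, $f(\Box)=e^{-\Box/M^2}$, is ghost-free. Up to normalization it is the only such choice, and by Theorem~\ref{thm:causal} it is not causal. Their Example~I, $f=1$, has poles at all solutions of $p^2e^{2p^2/M^2}=\kappa^2$, namely
\begin{equation}
p^2=\frac{M^2}{2}\,W_n\!\left(\frac{2\kappa^2}{M^2}\right),\qquad n\in\mathbb Z,
\end{equation}
where $W_n$ are the branches of the Lambert function. Only $n=0$ gives a real value. This model therefore has infinitely many complex poles, and is neither ghost-free nor causal.

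Further ghost-free models appear when the Maxwell form factor is allowed to have zeros. By \eqref{normal}, the complete list for one gauge field with a propagating mode is $k=z(z-m)e^{g(z)}$, where $g$ is any real entire function of $z$, not necessarily even. Writing $g(z)=u(z^2)+z\,w(z^2)$ and $k=z^2a(z^2)-z\,b(z^2)$, the Maxwell and Chern--Simons form factors are
\begin{equation}
a=e^{u}\Bigl[\cosh(zw)-m\,\frac{\sinh(zw)}{z}\Bigr],\qquad
b=e^{u}\bigl[m\cosh(zw)-z\sinh(zw)\bigr].
\end{equation}
Both are entire in $z^2=p^2$. The models with proportional form factors are the special case $w=0$.

\section{Conclusions and Outlook}\label{sec7}

We have constructed projectors, regular at all momenta, that decouple the transverse sector of any planar vector model with entire matrix form factors. They turn the test of unitarity for individual Lagrangians into a classification. The ghost-free models are built from five classical fields, and the causal ones among them are second-order models written in other variables.

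Theorem~\ref{thm:diag} is not tied to three dimensions. With $z=p^2$, it applies to $N$ scalar fields in any dimension with a real symmetric entire kinetic matrix. The sign argument in the proof of Theorem~\ref{thm:class} then shows that such a model is ghost-free exactly when it is equivalent to a diagonal one with entries $\pm1$ or $p^2-m^2$, with $m$ real.

Our results concern the quadratic theory with conserved currents. If $k(0)\ne0$ and non-conserved currents are admitted, the scalar sector $\alpha$ must be tested as well. The proof of Theorem~\ref{thm:diag} gives no bound on the growth of $V$, and such a bound would be needed to transfer ultraviolet estimates between equivalent interacting theories. Form factors with branch cuts, and planar gravity with its additional scalar sector, are natural next cases.

\appendix

\section{Supplementary Material}

\subsection{Proof of Theorem \ref{thm:diag}}

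Let $Z$ be the zero set of $\det k$. Besides the Weierstrass theorem on entire functions with prescribed zeros, we use two classical results.
\begin{itemize}
\item \emph{Rellich's theorem} \cite[Ch.~II, \S6]{kato}. A real symmetric matrix that is real-analytic in $x\in\R$ equals $O(x)\diag(\lambda_i(x))O(x)^T$, where $O$ is real orthogonal and $O$ and the $\lambda_i$ are real-analytic on $\R$.
\item \emph{Mergelyan's theorem} \cite[Theorem 20.5]{rudin}. Let $X\subset\C$ be compact with connected complement. Then every function continuous on $X$ and holomorphic in its interior is a uniform limit of polynomials.
\end{itemize}

\begin{lemma}\label{lem:local}
Every kinetic matrix is locally congruent to a diagonal kinetic matrix.
\end{lemma}

\begin{proof}
Let $\zeta\in Z$ with $\im\zeta>0$. Divide $k$ by the highest power of $z-\zeta$ that divides all its entries. The value of the quotient at $\zeta$ is a nonzero symmetric matrix, so after a constant congruence its first diagonal entry is nonzero at $\zeta$. Use this entry to clear the first row and column, and repeat on the remaining block. Nonvanishing germs have square roots, so $k$ is congruent near $\zeta$ to $\diag\bigl((z-\zeta)^{n_i(\zeta)}\bigr)$ for some integers $n_i(\zeta)\ge0$.

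Let $\lambda_i$ and $O$ be given by Rellich's theorem. No $\lambda_i$ vanishes identically. Choose a real entire $d_i$ whose zeros are those of $\lambda_i$ on $\R$, with multiplicity, together with zeros of order $n_i(\zeta)$ at each $\zeta$ and $\bar\zeta$. Fix its sign so that $d_i/\lambda_i>0$ on $\R$. Then $O\diag\bigl(\sqrt{d_i/\lambda_i}\bigr)$ is a real congruence from $k$ to $D=\diag(d_i)$ near every real point. At the non-real zeros, $k$ and $D$ have the same local form. At all other points both are locally congruent to $\one$.
\end{proof}

From now on, $D$ is any diagonal kinetic matrix locally congruent to $k$. The function $\delta=\det D$ has the same zeros as $\det k$, with the same multiplicities. A \emph{frame} is an invertible matrix function $V$ with $V^TkV=D$ that is real on the real axis. Each $\zeta\in\C$ has a holomorphic frame $V_\zeta$ defined near it. A \emph{sign matrix} is a constant diagonal matrix with entries $\pm1$.

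\paragraph{The transport equation.}
For an antisymmetric matrix function $\Omega$, consider on $\C\setminus Z$ the linear equation
\begin{equation}\label{ode}
V'=k^{-1}\bigl(\Omega-\tfrac12k'\bigr)V+\tfrac12VD^{-1}D' .
\end{equation}
In terms of $\Xi=VD^{-1/2}$ it reads $k\Xi'=(\Omega-\frac12k')\Xi$, which gives $(\Xi^Tk\,\Xi)'=0$. So \eqref{ode} preserves the relation $V^TkV=D$.

Conversely, every $C^1$ frame $V_0$ along a path solves \eqref{ode} with
\begin{equation}\label{omega0}
\Omega=\Omega_0:=\text{the antisymmetric part of }kV_0'V_0^{-1}.
\end{equation}
To see this, put $\Xi_0=V_0D^{-1/2}$. Then $k\Xi_0'\Xi_0^{-1}=kV_0'V_0^{-1}-\frac12V_0^{-T}D'V_0^{-1}$, whose last term is symmetric. The symmetric part of the left-hand side is $-\frac12k'$, because $\Xi_0^Tk\,\Xi_0=\one$. Note that $\Omega_0$ is holomorphic wherever $V_0$ is, even at points of $Z$.

\paragraph{Comparison of frames.}
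On a segment $e$ with no zero of $\delta$ in its interior, fix a continuous diagonal root $D^{1/2}$. Given one frame $V_0$ on the interior of $e$, the others are
\begin{equation}\label{compare}
V=V_0\,D^{-1/2}\,Y\,D^{1/2},
\end{equation}
with $Y$ taking values in a group $\mathrm O_e$. If $e$ is not real, $\mathrm O_e=O(N,\C)$. If $e$ is real,
\[
\mathrm O_e=\{Y\in O(N,\C):\ \overline Y=\sigma Y\sigma\},\qquad \sigma=\operatorname{sgn}D|_e ,
\]
which is conjugate by a diagonal matrix to the real orthogonal group of the form $\sigma$. In both cases, every connected component of $\mathrm O_e$ contains a sign matrix.

Choose $x_0\in\R\setminus Z$ lying on no line through two points of $Z$ in the upper half-plane. This excludes only countably many points.

\begin{lemma}\label{lem:extend}
Let $\Delta\subset\Delta'$ be closed discs centred at $x_0$, with $Z\cap\partial\Delta=\emptyset$. Every frame $V_0$ holomorphic near $\Delta$ is a uniform limit on $\Delta$ of frames holomorphic near $\Delta'$.
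\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of $\{x_0\}$ and the segments $[x_0,\zeta]$ for $\zeta\in Z\cap\Delta'$, and let $X=\Delta\cup\Gamma$. Both sets are compact and star-shaped, so their complements are connected. The point $x_0$ and the zeros cut $\Gamma$ into finitely many segments. Those in the closed upper half-plane will be called \emph{edges}, and we orient them away from $x_0$. Everything in the lower half-plane is defined by reflection.

\emph{Step 1: extension of $V_0$ to $X$.} Move outward from $\Delta$ along a ray of $\Gamma$. Until shortly before the next zero $\zeta$, continue $V_0$ by solving \eqref{ode} with any continuous antisymmetric continuation of $\Omega_0$, chosen real if the ray is real. On a short stretch before $\zeta$, write $V_0=V_\zeta D^{-1/2}YD^{1/2}$ as in \eqref{compare}. Replace $Y$ by a $C^1$ path in $\mathrm O_e$ that agrees with $Y$ at the beginning of the stretch and equals a sign matrix $\Sigma$ at its end. Then pass through $\zeta$ with the frame $V_\zeta\Sigma$, and repeat.

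We obtain a frame on $X$ that is $C^1$ along the rays and holomorphic near $\Delta$. Near each zero it is the restriction of a holomorphic frame.

Let $\mathcal B$ be the real Banach space of antisymmetric matrix functions $\psi$ that are continuous on $X$, holomorphic in its interior, and satisfy $\psi(\bar z)=\overline{\psi(z)}$. The function $\Omega_0$ of \eqref{omega0} belongs to $\mathcal B$ and is holomorphic near each zero. By Hermite interpolation, there is a real antisymmetric polynomial $Q$ such that
\begin{equation}\label{hermite}
\Omega_0=Q+\delta^2\chi,
\end{equation}
where $\chi\in\mathcal B$ is holomorphic near each zero.

\emph{Step 2: perturbation.} Let $\Omega=\Omega_0+\delta^2\psi$ with $\psi\in\mathcal B$. Substitute \eqref{compare} into \eqref{ode} and use $V_0^{-1}k^{-1}=D^{-1}V_0^T$. On each edge, the equation becomes
\begin{equation}\label{Yeq}
Y'=H_\psi Y,\qquad H_\psi=\delta^2\,D^{-1/2}\,V_0^T\psi V_0\,D^{-1/2}.
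\end{equation}
The matrix $H_\psi$ takes values in the Lie algebra $\mathfrak o_e$ of $\mathrm O_e$. It is continuous up to the endpoints and is $O(\delta)$ there, because each $\delta/\sqrt{d_id_j}$ is bounded.

Let $T_e(\psi)\in\mathrm O_e$ be the final value of the solution of \eqref{Yeq} that starts at $\one$. Its Picard series shows that $T=(T_e)_e$ is a smooth map from $\mathcal B$ to the finite-dimensional real Lie group $\prod_e\mathrm O_e$. We have $T(0)=\one$ and
\begin{equation}\label{dT}
dT(0)\,\psi=\Bigl(\int_eH_\psi\,dz\Bigr)_e .
\end{equation}

The right-hand side of \eqref{dT} makes sense for every real antisymmetric $\psi$ that is merely continuous on $\Gamma$, and it is continuous in the supremum norm. On this larger space it is onto $\bigoplus_e\mathfrak o_e$. Indeed, at an interior point of $e$ the map $\psi\mapsto H_\psi$ is onto $\mathfrak o_e$, and $\psi$ can be supported inside $e$ and its mirror image.

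Since $\Gamma$ has empty interior, Mergelyan's theorem shows that polynomials are dense in this space. They can be taken real and antisymmetric by averaging. As the target has finite dimension, there is a finite-dimensional space $\mathcal P$ of real antisymmetric polynomials on which $dT(0)$ is bijective. By the implicit function theorem, for all small $\psi\in\mathcal B$ there is $\pi(\psi)\in\mathcal P$ with
\[
T\bigl(\psi+\pi(\psi)\bigr)=\one,\qquad \pi(\psi)\to0\ \text{ as }\psi\to0 .
\]

Now apply Mergelyan's theorem on $X$ to obtain real antisymmetric polynomials $\chi_n\to\chi$, and put $\psi_n=\chi_n-\chi+\pi(\chi_n-\chi)$ for large $n$. Then $\psi_n\to0$ and $T(\psi_n)=\one$. By \eqref{hermite},
\[
\Omega_n=\Omega_0+\delta^2\psi_n=Q+\delta^2\bigl[\chi_n+\pi(\chi_n-\chi)\bigr]
\]
is the restriction of a real entire function.

\emph{Step 3: regularity at the zeros.} Fix $n$ and a zero $\zeta\in\Delta'$. Both $V_0$ and $\psi_n$ are holomorphic near $\zeta$. Put $z=\zeta+t^2$. Then $D^{1/2}$ can be chosen holomorphic in $t$, and $D^{1/2}(-t)=\Sigma D^{1/2}(t)$ for a sign matrix $\Sigma$. The matrix $H=H_{\psi_n}$ is holomorphic in $t$, with $H(-t)=\Sigma H(t)\Sigma$.

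Let $Y$ solve $dY/dt=2tHY$ with $Y(0)=\one$. By uniqueness, $Y(-t)=\Sigma Y(t)\Sigma$. Also $Y-\one=O(\delta)$. It follows that $D^{-1/2}YD^{1/2}$ is even in $t$ and bounded, hence holomorphic in $z$ at $\zeta$. Thus \eqref{ode}, with $\Omega=\Omega_n$, has a solution holomorphic at $\zeta$. On each edge that meets $\zeta$, it is the solution for which $Y(\zeta)=\one$. The choice of root on the edge is immaterial, since changing it conjugates $H$ and $Y$ by a sign matrix and leaves \eqref{compare} unchanged.

\emph{Step 4: conclusion.} Let $V_n$ solve \eqref{ode} with $\Omega=\Omega_n$ and $V_n(x_0)=V_0(x_0)$. Since $T(\psi_n)=\one$, the corresponding $Y$ equals $\one$ at both ends of every edge, successively. By Step~3 and reflection, $V_n$ continues to a single-valued holomorphic function on a thin neighbourhood of $\Gamma$.

Let $\Delta''\supset\Delta'$ be an open disc containing no further zeros. Equation \eqref{ode} is linear, with coefficients holomorphic on $\Delta''\setminus Z$. Every loop in this set can be deformed, avoiding $Z$, into the neighbourhood of $\Gamma$. Hence $V_n$ has no monodromy and is holomorphic on $\Delta''$. It is real and satisfies $V_n^TkV_n=D$. It is invertible because $(\det V_n)^2=\delta/\det k$ has no zeros.

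Finally, $\Omega_n\to\Omega_0$ uniformly on $\Delta$. Integrating \eqref{ode} along a radius that avoids $Z$ and then around $\partial\Delta$ gives $V_n\to V_0$ uniformly on $\partial\Delta$. The maximum principle extends the convergence to $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Exhaust $\C$ by closed discs $\Delta_1\subset\Delta_2\subset\cdots$ centred at $x_0$, whose boundaries avoid $Z$. Take $\Delta_1$ so small that $V^{(1)}=V_{x_0}$ is defined near it. Lemma~\ref{lem:extend} gives frames $V^{(j)}$ holomorphic near $\Delta_j$, with $\|V^{(j+1)}-V^{(j)}\|<2^{-j}$ on $\Delta_j$. Their limit $V$ is real and entire, and $V^TkV=D$. Its determinant has no zeros, since $(\det V)^2=\delta/\det k$.

So $k$ is equivalent to every diagonal kinetic matrix locally congruent to it, and one exists by Lemma~\ref{lem:local}. If $\tilde k$ is locally congruent to $k$, both are equivalent to the same $D$, and hence to each other. The converse is immediate.
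\end{proof}

\subsection{Proofs for Section \ref{sec6}}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
For $\zeta\ne0$, the larger of the pole orders of $R_0$ and $R_1$ at $\zeta^2$ equals the larger of the pole orders of $R$ at $\pm\zeta$. Moreover, $\zeta^2>0$ exactly when $\zeta$ is real. It remains to compare the residues and to examine the origin.

Let $R$ have at most simple poles at $\pm m$, where $m>0$, with real symmetric residues $\rho_\pm$. At $p^2=m^2$, the residues of $R_0$ and $R_1$ are $m(\rho_+-\rho_-)$ and $\rho_++\rho_-$. Since $C^2\pm mC=2m^2P_\pm$ on the mass shell,
\[
\operatorname{Res}\mathcal A=-2m^2\sum_\pm K^\dagger(\rho_\pm\otimes\eta P_\pm)K .
\]
In the rest frame, $-\eta P_\pm=e_\pm e_\pm^\dagger$, where $e_\pm$ are the two circular polarization vectors. The components $e_\pm^\dagger K\in\C^N$ are independent and arbitrary. So the residue is non-negative for all $K$ exactly when $\rho_+\ge0$ and $\rho_-\ge0$.

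At the origin, $R_0$ and $R_1$ have at most simple poles exactly when $R=\rho_2z^{-2}+\rho_1z^{-1}+O(1)$. On the light cone $(\eta C^2)_{\mu\nu}=-p_\mu p_\nu$, and so
\[
\operatorname{Res}\mathcal A=(p\cdot K)^\dagger\rho_1\,(p\cdot K)-K^\dagger(\rho_2\otimes\eta C)K .
\]
Take $p=(1,1,0)$ and $K=v\otimes(1,0,it)$, with $v\in\R^N$ and $t\in\R$. With $\varepsilon_{012}=1$, the residue is $v^T\rho_1v-2t\,v^T\rho_2v$. Non-negativity for all $t$ and $v$ forces $\rho_2=0$ and $\rho_1\ge0$. These conditions are clearly sufficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
An equivalence replaces $R$ by $V^{-1}RV^{-T}$. This preserves the positions and orders of the poles and the positivity of the residues. By Theorem~\ref{thm:diag} and Proposition~\ref{prop:criterion}, the model is therefore ghost-free exactly when each $d=d_i$ has the following property: all zeros of $\varphi(z)=d(z)/z$ are real and simple, and $\varphi'>0$ at each of them.

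At consecutive simple zeros of a smooth real function, the derivatives have opposite signs. So $\varphi$ has at most one zero in each real interval on which it is regular. There are two cases.
\begin{itemize}
\item If $d(0)=0$, then $\varphi$ is entire and has at most one zero. Thus $d$ is $\pm z$ or $z(z-m)$, times a zero-free entire function that is positive on $\R$.
\item If $d(0)\ne0$, then $d$ has at most one zero $m$ on each half-line, with $m\,d'(m)>0$. Thus $d$ is $\pm1$, $m(z-m)$, or $(z-m_1)(z-m_2)$ with $m_1<0<m_2$, times such a function.
\end{itemize}
The extra factor equals $e^{g}$ with $g$ real and entire, and is removed by multiplying the corresponding column of $V$ by $e^{-g/2}$. Conversely, every entry of Table~\ref{tab:five} has the required property.

Exactly $\rank k(0)$ of the $d_i$ are nonzero at the origin. These carry at most two modes each and the others at most one, which gives the bound. When $k(0)=0$, we obtain \eqref{normal} with $U=V^{-1}$, after reordering the fields.
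\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:causal}]
We use the following characterization \cite{vladimirov}. A function is the Fourier--Laplace transform of a tempered distribution supported in the closed forward cone if and only if it is holomorphic for $\im p$ in the open cone and satisfies
\begin{equation}\label{bound}
\|G(p)\|\le c\,(1+|p|)^n\bigl(1+\varrho^{-l}\bigr)
\end{equation}
for some $c>0$ and integers $n,l\ge0$. Here $\varrho$ is the distance from $\im p$ to the boundary of the cone.

Let $k$ be a polynomial whose determinant has only real zeros. Then $G$ is a polynomial in $p$ divided by a product of factors $p^2-m^2$ with $m$ real. In the rest frame of $\im p$ one sees that $|p^2-m^2|\ge(\im p)^2$, and $(\im p)^2\ge2\varrho^2$. So \eqref{bound} holds.

Conversely, let the model be causal, and take $p=(z,0,0)$ with $\im z>0$. There is a constant polarization vector on which $C=z$, and on it $G=-z^2k(z)^{-1}$. Hence $\det k$ has no zeros in the upper half-plane and, by reality, none in the lower one. Since its zeros are finite in number, we can multiply $z^2k^{-1}$ by a nonzero scalar polynomial to obtain an entire matrix $F$. With new constants,
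\[
\|F(z)\|\le c\,(1+|z|)^n\bigl(1+|\im z|^{-l}\bigr).
\]
On the circle $|z|=r\ge1$ we have $|z^2-r^2|=2r|\im z|$. So $\|(z^2-r^2)^lF(z)\|\le c'r^{n+2l}$ on the circle, and therefore inside it. For $|z|\le r/2$ this gives $\|F(z)\|\le c''r^n$. By Liouville's theorem $F$ is a polynomial. Thus $k$ is rational and entire, hence a polynomial.

For a ghost-free model, Theorem~\ref{thm:class} shows that $\det k$ has finitely many zeros, all real. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We use induction on $N$, the case $N=0$ being empty. Let $D$ be the normal form of Theorem~\ref{thm:class}, which has degree at most two. The ratio $\det k/\det D$ is rational, entire and zero-free, so it is constant. The matrices $k(x)$ and $D(x)$ have the same signature for every real $x$.

\emph{Reduction at infinity.} Let $\mathbb F=\R((1/z))$ be the field of formal Laurent series at infinity, and let $\deg$ denote the highest power of $z$. Every nonzero element of $\mathbb F$ is a square times $\pm1$ or $\pm z$, and $\diag(z,-z)$ is congruent to $\diag(1,-1)$. Diagonalizing first over $\R(z)$, we see that each of $k$ and $D$ is congruent over $\mathbb F$ to a matrix $\diag(\pm z\one_r,\one_j,-\one_{j'})$. This matrix is determined by the signatures as $x\to+\infty$ and $x\to-\infty$. Therefore
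\[
k=W^TDW,\qquad W\in GL_N(\mathbb F),\qquad \deg\det W=0 .
\]

Let $n_i$ be the degree of the column $w_i$ of $W$, and let $W_\infty$ be the matrix of leading coefficients of the columns. Then $\sum_in_i\ge0$, with equality exactly when $W_\infty$ is invertible. If $W_\infty y=0$ with $y\ne0$, choose $j$ with $y_j\ne0$ and $n_j$ maximal. Adding $\sum_{i\ne j}(y_i/y_j)z^{n_j-n_i}w_i$ to $w_j$ lowers $n_j$, and changes $k$ by a polynomial equivalence. After finitely many steps we have
\[
\sum_in_i=0,\qquad \deg k_{ij}\le n_i+n_j+2 .
\]

\noindent\textbf{Case 1:} all $n_i=0$. Then $\deg k\le2$, as required.

If also $k(0)=0$, write $k=z(za-b)$ with constant $a$ and $b$. Let $r$ be the number of entries of $D$ of the form $z(z-m)$, which we place first. Then $a=W_\infty^T\diag(\one_r,0)W_\infty$ and $\deg\det(za-b)=r$. Choose a constant basis in which $a=\diag(\one_r,0)$. The coefficient of $z^r$ in $\det(za-b)$ is $\det(-b_{22})$, so the lower block $b_{22}$ is invertible. Use it to remove $b_{12}$, which leaves $a$ unchanged. Diagonalizing $b_{11}$ orthogonally and $b_{22}$ by congruence gives \eqref{normal}.

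\smallskip
\noindent\textbf{Case 2:} some $n_i<0$, say $n_1<0$. Then $k_{11}$ is constant.

If $k_{11}\ne0$, which requires $k(0)\ne0$, clear the first row and column. The remaining block is ghost-free, and the induction hypothesis applies.

If $k_{11}=0$, the Euclidean algorithm applied to the first row gives a polynomial equivalence to
\[
k=\begin{pmatrix}0&q&0\\ q&c&v^T\\ 0&v&\hat k\end{pmatrix},
\]
where $q$ is monic and $\hat k$ has size $N-2$. Denote the basis vectors by $e_i$. From $ke_1=qe_2$ we get $R_{22}=0$ and $R_{12}=z/q$. In a positive semidefinite matrix, a vanishing diagonal entry forces the whole row to vanish. By Proposition~\ref{prop:criterion}, $z/q$ therefore has no poles, and $q=1$ or $q=z$.

The lower right block of $k^{-1}$ is $\hat k^{-1}$, so $\hat k$ is ghost-free. By induction we bring it to the required form. Adding polynomial multiples of $e_1$ to $e_2,\dots,e_N$ leaves $q$ and $\hat k$ unchanged, and changes $c$ and the entries of $v$ by arbitrary multiples of $q$. We can thus make $c$ and $v$ constant, so that $\deg k\le2$.

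If $k(0)=0$, then $q=z$ and the constants $c$ and $v$ vanish. The upper $2\times2$ block is then congruent to $\diag(z,-z)$ by a constant matrix, which completes \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlocal}]
The poles of $R$ are the zeros of $z-B(z^2)$, with multiplicity. The first two cases follow by counting them and applying Theorem~\ref{thm:class}.

For the third case, put
\[
F(z)=\frac{z-B(z^2)}{2z},\qquad\text{so that}\qquad F(z)+F(-z)=1 .
\]
If $F$ had finitely many zeros, it would also take the value $1$ only finitely often. It would then be holomorphic, and omit both values, in a punctured neighbourhood of infinity. By Picard's great theorem, infinity would not be an essential singularity. So $F$ would be rational and $B$ a polynomial, contrary to assumption.

Hence $R$ has infinitely many poles. Between any two simple real poles with positive residue, $1/R$ has another real zero that is multiple or has negative derivative. Infinitely many poles must therefore be non-real, multiple or of negative residue.
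\end{proof}

\end{document}
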